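\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[top=.80in, bottom=.80in, left=.80in, right=.80in]{geometry}
\newcommand{\pd}{\partial}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\su}{\mathfrak{su}(1,1)}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\numberwithin{equation}{section}
\title{The full symmetry algebra of the generic superintegrable system\\ on the sphere and the Racah algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\thispagestyle{empty}
\hrule
\begin{abstract}
\noindent
All the differential operators that commute with the Hamiltonian of the generic superintegrable system on the sphere $S^{n-1}$ are determined, in every dimension and for all complex values of the coupling constants. They are shown to form the special Racah algebra, with the individual Casimir operators fixed, if and only if at most one coupling constant is of the form $m(m+1)$ with $m$ an integer. In the remaining cases the algebra is strictly larger, and it is generated by the second-order symmetries together with one explicit operator of odd order for each pair of such constants. A basis labeled by non-crossing graphs and a presentation in terms of $\mathfrak{so}(2n)$ are obtained for all values of the parameters. The differential operators that intertwine two Hamiltonians of the family are classified as well.

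\medskip
\noindent{\small AMS classification scheme numbers: 81R12, 17B35, 16S32}
\end{abstract}
\hrule

\section{Introduction}
The aim of this work is to find all the symmetries of the generic superintegrable system on the sphere. Genest, Vinet and Zhedanov \cite{GVZ} identified the algebra generated by the second-order symmetries on the 2-sphere with the algebra of the Racah problem for $\su$, and this identification has since been carried over to all dimensions. It leaves open whether the Racah algebra accounts for every differential operator that commutes with the Hamiltonian. It will be seen that the answer depends on the parameters. The exact condition will be found, and the complete algebra will also be described when the condition fails.

\subsection{The Racah algebra}
In its reduced form, the Racah-Wilson algebra \cite{GZ,GVZ} has generators $K_1$, $K_2$, $K_3=[K_1,K_2]$ and relations
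\begin{align}
\label{RW}
\begin{aligned}
[K_2,K_3]&=K_2^2+\{K_1,K_2\}+c_0K_2+c_1,\\
[K_3,K_1]&=K_1^2+\{K_1,K_2\}+c_0K_1+c_2.
\end{aligned}
\end{align}
It is realized by the intermediate Casimir operators of three copies of $\su$. The extension to $n$ copies was introduced in \cite{DGVV}.

Let $U$ be the complex enveloping algebra of $\su$, with Casimir operator $\cC=J_0^2-J_+J_--J_0$. Denote by $\cC^{(i)}$ and $\cC^{(ij)}$ the individual and intermediate Casimir operators in $U^{\otimes n}$. Cramp\'e, Gaboriaud, Poulain d'Andecy and Vinet \cite[\S4]{CGPV} defined the \emph{special Racah algebra} $sR(n)$ by a finite list of explicit relations between generators $P_{ij}=P_{ji}$ and their commutators. They proved \cite[\S5]{CGPV} that
\begin{align}
\label{CGPV}
P_{ii}\mapsto 2\,\cC^{(i)},\qquad P_{ij}\mapsto \cC^{(ij)}-\cC^{(i)}-\cC^{(j)}\quad (i\neq j)
\end{align}
is an isomorphism from $sR(n)$ onto the centralizer $Z_n$ of the diagonal $\su$ in $U^{\otimes n}$. The algebra $sR(3)$ is \eqref{RW} with central structure constants and with one more relation, which fixes its Casimir element.

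\subsection{Superintegrability}
A Hamiltonian with $d$ degrees of freedom is maximally superintegrable when it commutes with $2d-1$ algebraically independent differential operators. The algebra generated by a chosen set of such operators is customarily called the symmetry algebra. It can be smaller than the algebra of all commuting differential operators, which depends on the Hamiltonian alone and will be called the \emph{full symmetry algebra}. For a free particle on the sphere, for instance, the squares of the angular momenta establish superintegrability, but they do not generate the angular momenta.

\subsection{The generic system on the sphere}
Let $n\geqslant 3$, $k=(k_1,\ldots,k_n)\in\CC^n$ and $a_i=k_i^2-1/4$. Put $r^2=x_1^2+\cdots+x_n^2$ and $J_{ij}=x_i\pd_{x_j}-x_j\pd_{x_i}$. The generic system on the sphere $r=1$ has the Hamiltonian
\begin{align}
\label{Hamiltonian}
\cH_k=-\sum_{i<j}J_{ij}^2+r^2\sum_{i=1}^n\frac{a_i}{x_i^2},
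\end{align}
and the second-order symmetries
\begin{align}
L_{ij}=-J_{ij}^2+(x_i^2+x_j^2)\Big(\frac{a_i}{x_i^2}+\frac{a_j}{x_j^2}\Big).
\end{align}
The unital algebra $\cR_k$ generated by the $L_{ij}$ contains $\cH_k$. It has been studied in \cite{KMP07,GVZ} for $n=3$, in \cite{KMP11} for $n=4$ and in \cite{DGVV,Iliev} for all $n$.

Fix a non-empty connected open subset $\Omega$ of the part of the sphere where all $x_i>0$. Let $\cI(k,k')$ be the space of differential operators $D$ of finite order, with smooth complex coefficients on $\Omega$, such that
\begin{align}
\cH_{k'}D=D\,\cH_k.
\end{align}
The full symmetry algebra is $\cS_k=\cI(k,k)$. The simplest intertwining operators are the \emph{ladder operators}
\begin{align}
\label{Ladder}
A_{ij}(\kappa,\kappa')=J_{ij}+\Big(\kappa+\frac12\Big)\frac{x_j}{x_i}-\Big(\kappa'+\frac12\Big)\frac{x_i}{x_j}.
\end{align}
For $\epsilon,\eta=\pm1$, and with $\mathbf e_i$ the unit vectors, they satisfy
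\begin{align}
\label{Shift}
A_{ij}(\epsilon k_i,\eta k_j)\in\cI(k,\,k+\epsilon\mathbf e_i+\eta\mathbf e_j).
\end{align}
These operators are known: on the 2-sphere they were shown in \cite{CNO} to close an $\mathfrak{so}(6)$ algebra (see also \cite{ML}). A description of the Racah algebra as a commutant in the enveloping algebra of $\mathfrak{o}(2n)$, in an oscillator representation, was given in \cite{GVVZ}.

An index $i$ will be called \emph{exceptional} if $k_i\in\frac12+\mathbb Z$, that is, if $a_i=m(m+1)$ for some $m\in\NN=\{0,1,2,\ldots\}$. The set of exceptional indices is denoted by $E$. As $\cH_k$ depends only on the $k_i^2$, it will be assumed in discussing $\cS_k$ that $k_i>0$ for $i\in E$. For distinct $i,j\in E$ with $k_i\geqslant k_j$, put
\begin{align}
\label{X}
X_{ij}=\prod_{t=0}^{k_i-k_j-1}A_{ij}(k_j+t,\,t-k_i)\;\prod_{t=0}^{k_i+k_j-1}A_{ij}(t-k_i,\,t-k_j),
\end{align}
where $t$ increases from right to left in each product. The product on the right takes the parameters $(-k_i,-k_j)$ to $(k_j,k_i)$, and the one on the left takes $(k_j,-k_i)$ to $(k_i,-k_j)$. Hence $X_{ij}$ is a symmetry of odd order $2k_i$. It is the classical operator of Burchnall-Chaundy type \cite{BC} attached to the P\"oschl-Teller Hamiltonian $L_{ij}$.

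\subsection{The full symmetry algebra and the Racah algebra}
By a \emph{graph} will be meant a graph on the vertices $1,\ldots,n$, with multiple edges allowed and without loops. It is \emph{non-crossing} if it has no pair of edges $ij$, $i'j'$ with $i<i'<j<j'$. For $\kappa,\kappa'\in\CC$, let
\begin{align}
\Gamma(\kappa,\kappa')=\{d\in\NN:\ \text{some walk of $d$ steps $\pm1$ leads from $\kappa$ to $\kappa'$ or to $-\kappa'$}\}.
\end{align}
A graph $G$ is \emph{admissible} for $(k,k')$ if the degree $d_i$ of each vertex $i$ lies in $\Gamma(k_i,k_i')$. Given such a graph, choose an ordering of its edges and, for each $i$, a walk of $d_i$ steps from $k_i$ to $\pm k_i'$. Going through the edges in order, apply for each edge $ij$, $i<j$, the ladder operator \eqref{Shift} that performs the next step of the walks $i$ and $j$. The product is an element $A_G$ of $\cI(k,k')$. The following four statements will be proved, with no restriction on the parameters.

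\begin{itemize}
\item[\textbf{(A)}] \emph{Whatever the choices made, the operators $A_G$ with $G$ admissible and non-crossing form a basis of $\cI(k,k')$. Those for which $G$ has at most $N$ edges form a basis of the operators of order at most $N$.}

\item[\textbf{(B)}] \emph{One has $\cS_k=\cR_k$ if and only if at most one index is exceptional. For every $k$, the algebra $\cR_k$ is isomorphic to the quotient of $sR(n)$ by the relations $P_{ii}=(k_i^2-1)/2$.}

\item[\textbf{(C)}] \emph{The algebra $\cS_k$ is generated by the $L_{ij}$ and by one operator $X_{ij}$ for each pair of exceptional indices.}

\item[\textbf{(D)}] \emph{The commutation relations of $\mathfrak{so}(2n)$ and the quadratic Pfaffian relations determine $\cS_k$ completely: it is isomorphic to the algebra \eqref{Presentation} built from these relations alone.}
\end{itemize}

The works cited above deal with symmetries that are constructed from $\su$ generators or from ladder operators. This is also the setting of the recent description of the symmetry and dynamical algebras as centralizers in $U^{\otimes 3}$ \cite{CLMTVZ}. Here nothing is assumed about the form of a symmetry, and the new content lies in the completeness. The isomorphism in the second sentence of (B) is a short consequence of \cite{CGPV}.

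That additional symmetries appear at the couplings $m(m+1)$ has been known for Calogero-Moser systems since the work of Chalykh and Veselov \cite{CV}. In flat space, commuting operators with constant principal symbol were analyzed by Taniguchi \cite{Tan} and by Berest, Etingof and Ginzburg \cite{BEG}. The use below of ad-nilpotency, and of the comparison between the order and the degree of an operator, follows \cite{BEG}. The Hamiltonian \eqref{Hamiltonian} is the angular Calogero-Moser Hamiltonian of the group $\mathbb Z_2^n$. For angular models, symmetries, intertwining operators and odd charges have been constructed from Dunkl angular momenta \cite{FH,CL}. Correa and Lechtenfeld \cite{CL} point out the problem of finding a complete set of intertwining operators, their algebra and its generators. Statements (A), (C) and (D) answer it for $\mathbb Z_2^n$.

\subsection{Outline}
Section 2 deals with operators in one variable and explains the origin of the sets $\Gamma(\kappa,\kappa')$. In section 3, the problem on the sphere is reduced to this case and (A) is obtained. The comparison with the Racah algebra is made in section 4, which ends with the example of the 2-sphere. Generators are treated in section 5 and relations in section 6. The conclusion lists questions that are left open.

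\section{Operators in one variable and $\su$}
In this section, a constraint is derived on the principal symbol of an operator that is nilpotent with respect to two inverse-square Hamiltonians. Throughout the paper, the \emph{symbol} of an operator is its part of highest order with $\pd_{x_i}$ replaced by $p_i$.

\subsection{The realization of $\su$ and its ladder property}
Consider, for $x>0$, the operators
\begin{align}
h_\kappa=-\pd_x^2+\frac{\kappa^2-1/4}{x^2},\qquad b_\kappa=\pd_x-\frac{\kappa+1/2}{x}.
\end{align}
The realization of $\su$ used in \cite{GVZ} reads
\begin{align}
\label{Realization}
J_0=\tfrac14(x^2+h_\kappa),\qquad J_\pm=\tfrac14\big(x^2-h_\kappa\mp(2x\pd_x+1)\big),\qquad \cC=\tfrac14(\kappa^2-1).
\end{align}
It will be convenient to take $x^2$, $x\pd_x+\frac12$ and $h_\kappa$ as the raising, Cartan and lowering elements of the complexified algebra $\mathfrak{sl}_2$. Direct calculation gives
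\begin{gather}
\label{Weyl}
b_{-\kappa-1}b_\kappa=-h_\kappa,\qquad b_{\kappa+1}\,x=x\,b_\kappa,\qquad b_{-\kappa-1}\,x-x\,b_{-\kappa}=2,\\
\label{Doublet}
h_{\kappa+1}\,x-x\,h_\kappa=-2b_\kappa,\qquad h_{\kappa+1}b_\kappa-b_\kappa h_\kappa=0.
\end{gather}

\subsection{Nilpotent operators and their symbols}
\label{OneVar}
Fix $\kappa,\kappa'\in\CC$. For a differential operator $D$ with smooth coefficients on an interval of the half-line $x>0$, put
\begin{align*}
fD=h_{\kappa'}D-Dh_\kappa,\qquad wD=[x\pd_x,D],
\end{align*}
so that $[w,f]=-2f$. Let $\mathcal N$ be the space of operators annihilated by some power of $f$; it is stable under $f$ and $w$. It will be shown that \emph{the symbol of a non-zero element of $\mathcal N$ is a linear combination of monomials $x^jp^m$ with $j\in\NN$ and $j+m\in\Gamma(\kappa,\kappa')$.}

If $D$ has symbol $\varphi(x)p^m$, then $fD$ has order at most $m+1$ and its part of order $m+1$ is $-2\varphi'(x)p^{m+1}$. Thus $f^MD=0$ forces $\varphi$ to be a polynomial of degree less than $M$. The operators of order at most $m$ that are annihilated by $f^M$ therefore form a finite-dimensional space. This space is stable under $w$, and is the sum of its generalized eigenspaces.

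On symbols, $w$ acts as $x\pd_x-p\pd_p$. A non-zero generalized eigenvector in $\mathcal N$ with eigenvalue $\nu$ and order $m$ thus has a symbol proportional to $x^{m+\nu}p^m$. Since this symbol is a polynomial,
\begin{align}
\label{Bound}
m\geqslant-\nu.
\end{align}

Suppose now that $x^jp^m$ occurs in the symbol of $D\in\mathcal N$, and put $d=j+m$. Replacing $D$ by a multiple of one of its components, one may assume that $D$ is a generalized eigenvector with eigenvalue $j-m$ and symbol $x^jp^m$. Then $F=f^jD$ has order exactly $d$ and generalized eigenvalue $-d$. The operator $fF$ has generalized eigenvalue $-d-2$ and order at most $d+1$, so it vanishes by \eqref{Bound}. The operator $(w+d)F$ has generalized eigenvalue $-d$ and order less than $d$, so it vanishes too. Hence $F$ is a homogeneous intertwining operator:
\begin{align*}
h_{\kappa'}F=Fh_\kappa,\qquad F\,x^{t+1/2}=g(t)\,x^{t-d+1/2},
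\end{align*}
where $g$ is a polynomial of degree $d$. Since $h_\kappa x^{t+1/2}=(\kappa^2-t^2)x^{t-3/2}$, one finds
\begin{align*}
g(t)\big((t-d)^2-\kappa'^2\big)=g(t-2)\big(t^2-\kappa^2\big).
\end{align*}
The multiset $Z$ of roots of $g$ consequently satisfies
\begin{align}
\label{Roots}
Z\sqcup\{d+\kappa',\,d-\kappa'\}=(Z+2)\sqcup\{\kappa,\,-\kappa\}.
\end{align}

Match the elements on the two sides of \eqref{Roots} bijectively, and start from $\kappa$ on the right. If it is matched with some $z\in Z$, continue from the corresponding element $z+2$ on the right, and so on. The chain stops at one of $d\pm\kappa'$, and the chain that starts from $-\kappa$ stops at the other. For one choice of the sign, both
\begin{align*}
\tfrac12(d\pm\kappa'-\kappa)\qquad\text{and}\qquad\tfrac12(d\mp\kappa'+\kappa)
\end{align*}
are therefore in $\NN$. These are the numbers of upward and downward steps of a walk of length $d$ from $\kappa$ to $\pm\kappa'$. Thus $d\in\Gamma(\kappa,\kappa')$, as announced.

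\subsection{Operators in several variables}
\label{Param}
For an operator $D$ in the variables $x_1,\ldots,x_n$, put $f_iD=h_{k_i'}D-Dh_{k_i}$, where both Hamiltonians act on $x_i$. Let $y$ stand for the other variables. On a box, write $D=\sum_\beta D_\beta\,\pd_y^\beta$, where the $D_\beta$ are operators in $x_i$ depending on $y$ as a parameter. The map $f_i$ acts on each $D_\beta$ separately, for each value of $y$. Moreover, the contribution of $D_\beta$ to the symbol of $D$ at a given $y$ is either zero or its own symbol, multiplied by the monomial that represents $\pd_y^\beta$. The result of subsection \ref{OneVar} thus takes the following form.

\emph{If $D$ is annihilated by a power of $f_i$, then its symbol is locally a polynomial in $(x_i,p_i)$, and all the non-zero homogeneous components of this polynomial have their degree in $\Gamma(k_i,k_i')$.}

\section{The intertwining operators of the generic system}
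In this section, every element of $\cI(k,k')$ is shown to be nilpotent with respect to each of the maps $f_i$ separately. Statement (A) then follows from section 2 and from the invariant theory of $SL_2$.

\subsection{Passage to the cone}
Differential operators on $\Omega$ will be identified with the differential operators on the cone over $\Omega$ that commute with $r^2$ and with $r\pd_r$. The order is preserved by this identification. On the cone one has
\begin{align}
\label{Polar}
T_k\equiv\sum_{i=1}^n\Big(-\pd_{x_i}^2+\frac{a_i}{x_i^2}\Big)=-\pd_r^2-\frac{n-1}{r}\,\pd_r+\frac{\cH_k}{r^2}.
\end{align}
Consequently, $\cI(k,k')$ consists of the operators on the cone that satisfy
\begin{align}
\label{Invariance}
[r^2,D]=0,\qquad[r\pd_r,D]=0,\qquad T_{k'}D=D\,T_k.
\end{align}
For $k'=k$, these equations say that $D$ commutes with the sum of the $n$ realizations \eqref{Realization}.

The ladder operators can be written as $A_{ij}(\kappa,\kappa')=x_ib^{(j)}_{\kappa'}-x_jb^{(i)}_{\kappa}$, where the superscript indicates the variable. The first two equations in \eqref{Invariance} are plain for them. The third follows from \eqref{Doublet}, as the two terms $\mp2b^{(i)}_\kappa b^{(j)}_{\kappa'}$ cancel. This confirms \eqref{Shift}. The symbol of $A_G$ is
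\begin{align}
\ell_G=\prod_{ij\in G,\ i<j}\ell_{ij},\qquad \ell_{ij}=x_ip_j-x_jp_i.
\end{align}

\subsection{Nilpotency in each variable}
Let $D\neq0$ be any operator on the cone with $T_{k'}D=DT_k$, of order $N$ and symbol $\sigma$. The terms of order $N+1$ give $\tau\sigma=0$, where $\tau=p\cdot\pd_x$. As is well known for Killing tensors, this makes $\sigma$ a polynomial. Indeed, for a constant vector $v$, the operator $v\cdot\pd_x=[v\cdot\pd_p,\tau]$ commutes with $\tau$ and with $v\cdot\pd_p$, so that
\begin{align*}
0=\tau^{N+1}(v\cdot\pd_p)^{N+1}\sigma=(N+1)!\,(-v\cdot\pd_x)^{N+1}\sigma.
\end{align*}
All the $x$-derivatives of $\sigma$ of order $N+1$ thus vanish on the cone, which is connected.

Take now $D\in\cI(k,k')$ of order $N$, and suppose that $D'=f_i^mD$ is not zero. The maps $f_1,\ldots,f_n$ commute and their sum annihilates $D$. Hence $T_{k'}D'=D'T_k$, and the symbol of $D'$ is a polynomial. The order $N'$ of $D'$ is at most $N+m$. Since $[r\pd_r,D']=-2mD'$, the symbol of $D'$ is homogeneous of degree $N'-2m$ in $x$. It follows that $2m\leqslant N'\leqslant N+m$, whence $m\leqslant N$. One has therefore
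\begin{align}
\label{Nilpotent}
f_i^{N+1}D=0,\qquad i=1,\ldots,n.
\end{align}

\subsection{The basis of non-crossing graphs}
By \eqref{Invariance}, the polynomial symbol $\sigma$ of $D\in\cI(k,k')$ is annihilated by $x\cdot\pd_p$ and by $p\cdot\pd_x$. It is thus an $SL_2$-invariant of the $n$ vectors $(x_i,p_i)$. It is classical that these invariants are the polynomials in the $\ell_{ij}$, and that the $\ell_G$ with $G$ non-crossing form a basis for them \cite{Weyl,KR}. Hence
\begin{align*}
\sigma=\sum_Gc_G\,\ell_G,
\end{align*}
where $G$ runs over the non-crossing graphs with $N$ edges.

The polynomial $\ell_G$ is homogeneous in $(x_i,p_i)$, of degree equal to that of the vertex $i$. By \eqref{Nilpotent} and subsection \ref{Param}, one has $c_G=0$ unless $G$ is admissible. Then $D-\sum_Gc_GA_G$ belongs to $\cI(k,k')$ and has order less than $N$. By induction, $D$ is a combination of the $A_G$ with $G$ admissible, non-crossing and having at most $N$ edges. These operators are linearly independent because their symbols are. This establishes (A).

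In particular, all intertwining operators have Laurent polynomials as coefficients, and $\cI(k,k')$ does not depend on $\Omega$. It is also seen that $\cI(k,k')\neq0$ if and only if, after suitable changes of sign of the $k_i'$, the vector $k'-k$ has integer entries with an even sum.

\section{The full symmetry algebra and the Racah problem}
In this section, the above results are specialized to $k'=k$. The Racah algebra will be recognized as the algebra of the symmetries that are even in every variable.

\subsection{Decomposition by parity}
A closed walk has even length. A walk from $k_i$ to $-k_i$ exists only if $2k_i$ is an integer, and its possible lengths are then $2|k_i|+2\NN$. Hence
\begin{align}
\label{Gamma}
\Gamma(k_i,k_i)=\begin{cases}2\NN, & i\notin E,\\ 2\NN\cup(2k_i+2\NN), & i\in E.\end{cases}
\end{align}
Let $\cS_k^I$ be the space of the symmetries that are odd in $x_i$ for $i\in I$ and even in the other variables. The operator $A_G$ has the parity $(-1)^{d_i}$ in $x_i$, and a graph has an even number of vertices of odd degree. It thus follows from (A) that
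\begin{align}
\label{Parity}
\cS_k=\bigoplus_{I\subseteq E,\ |I|\ \text{even}}\cS_k^I.
\end{align}
A basis of $\cS_k^I$ is given by the non-crossing graphs with $d_i\in2k_i+2\NN$ for $i\in I$ and $d_i\in2\NN$ otherwise. No summand in \eqref{Parity} vanishes, since $\cS_k^I$ contains the product of the $X_{ij}$ over any partition of $I$ into pairs.

\subsection{The even symmetries and the special Racah algebra}
Clearly $\cR_k\subseteq\cS_k^\emptyset$. Conversely, the symbol of an element of $\cS_k^\emptyset$ is a polynomial in the components of the vectors $(x_i^2,x_ip_i,p_i^2)$, on which $SL_2$ acts through $SO_3$. By complete reducibility, this polynomial can be chosen invariant. The invariants of vectors under $SO_3$ are generated by the scalar products and the $3\times3$ determinants \cite{Weyl}. Here those that do not vanish are proportional to $\ell_{ij}^2$ and to $\ell_{ij}\ell_{jl}\ell_{li}$, which are non-zero multiples of the symbols of $L_{ij}$ and $[L_{ij},L_{jl}]$. Induction on the order gives
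\begin{align}
\label{Even}
\cS_k^\emptyset=\cR_k.
\end{align}
Together with \eqref{Parity}, this shows that $\cS_k=\cR_k$ exactly when $|E|\leqslant1$.

Let $\pi$ be the representation of $U^{\otimes n}$ given by $n$ copies of \eqref{Realization}, with parameters $k_1,\ldots,k_n$. By \eqref{Invariance}, $\pi(Z_n)\subseteq\cS_k^\emptyset$. As $L_{ij}=4\pi(\cC^{(ij)})+1$ \cite[\S4]{GVZ}, it follows that $\pi(Z_n)=\cR_k$.

The kernel remains to be found. The quotient of $U$ by $\cC=(\kappa^2-1)/4$ is spanned by the products of a power of the raising or of the lowering element with a power of the Cartan element. Their images in \eqref{Realization} are linearly independent, since no two of them have both the same degree of homogeneity and the same order. On taking tensor products, one sees that the kernel of $\pi$ is generated by the central elements $\cC^{(i)}-(k_i^2-1)/4$. The projection of $U^{\otimes n}$ onto $Z_n$ along the non-trivial components of the diagonal adjoint action commutes with multiplication by these elements. They therefore also generate $Z_n\cap\ker\pi$ as an ideal of $Z_n$. In view of \eqref{CGPV}, statement (B) is proved.

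\subsection{The system on the 2-sphere}
\label{Sphere}
For $n=3$, every graph is non-crossing. The symmetries of the model of \cite{GVZ} then have a basis with symbols
\begin{align}
\ell_{23}^{m_1}\ell_{13}^{m_2}\ell_{12}^{m_3},\qquad m_1+m_2+m_3-m_i\in\Gamma(k_i,k_i),\quad i=1,2,3.
\end{align}
If at most one index is exceptional, the condition is that $m_1$, $m_2$, $m_3$ have the same parity, and every symmetry is a polynomial in $L_{12}$, $L_{13}$, $L_{23}$. If instead $(a_1,a_2)=(2,0)$, then for every $a_3$ formula \eqref{X} gives the additional symmetry
\begin{align}
X_{12}=J_{12}^3-\Big(2+\frac{3x_2^2}{x_1^2}\Big)J_{12}-\frac{3x_2(x_1^2+x_2^2)}{x_1^3}.
\end{align}
There is then another third-order symmetry of the same parity, with symbol $\ell_{12}\ell_{13}^2$. This symbol is not divisible by that of $X_{12}$, so that (C) cannot be obtained just by multiplying symbols, as \eqref{Even} was.

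\section{Generators of the full symmetry algebra}
In this section, (C) is proved by an induction on $\su$ spins instead of the order. A pair of exceptional variables is analyzed first, and the pairs are then coupled.

\subsection{Symmetries as invariant tensors}
Let $\cA_i$ be the algebra of the operators in $x_i$, with Laurent polynomial coefficients, that are annihilated by a power of $\operatorname{ad}h_{k_i}$. It contains the realization \eqref{Realization}, and is a module for the adjoint action of this $\mathfrak{sl}_2$. The raising and lowering elements act locally nilpotently and the Cartan element is diagonalizable. Hence $\cA_i$ is a sum of finite-dimensional modules. Its even part $\cA_i^+$ carries integer spins and its odd part $\cA_i^-$ carries half-odd-integer spins.

Consider a walk of $d$ steps from $k_i$ to $\pm k_i$, and assign to each step $\kappa\to\kappa+\epsilon$ one of the two operators $x_i$ and $b^{(i)}_{\epsilon\kappa}$. By \eqref{Doublet} and the Leibniz rule, the product of these operators lies in $\cA_i$, and it has parity $(-1)^d$. Each $A_G$ is a sum of tensor products of such operators. From (A) and \eqref{Invariance}, it follows that \emph{$\cS_k^I$ is the space of invariants of the diagonal $\mathfrak{sl}_2$ in}
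\begin{align}
\cA^I=\bigotimes_{i\in I}\cA_i^-\otimes\bigotimes_{i\notin I}\cA_i^+.
\end{align}

\subsection{Highest weight vectors for two exceptional variables}
Suppose that $1,2\in E$ and $k_1\geqslant k_2$. Write $J$, $L$, $X$, $\ell$ for $J_{12}$, $L_{12}$, $X_{12}$, $\ell_{12}$ and put $\rho=x_1^2+x_2^2$. For $s\in\NN$, let $W_s$ be the space of the highest weight vectors of spin $s$ in $\cA_1^-\otimes\cA_2^-$. These are the elements that commute with $\rho$ and are homogeneous of degree $2s$. Let $W_s'\subseteq W_s$ be the span of the products, in any order, of one factor $X$, of $s$ factors taken from $\{x_1^2,x_2^2\}$ and of any number of factors $L$. It will be shown that
\begin{align}
\label{TwoVar}
W_s=W_s'.
\end{align}
The counterpart of this statement inside the enveloping algebra, where $X$ is absent, is found in \cite{CLMTVZ}.

An element $u\in W_s$ contains no radial derivative in the plane $(x_1,x_2)$. It is thus of the form
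\begin{align}
\label{Form}
u=\sum_c\varphi_c(x_1,x_2)\,J^c,
\end{align}
where the $\varphi_c$ are homogeneous Laurent polynomials of one and the same degree. Let $\varphi\,\ell^c$ be its symbol. By subsection \ref{Param} and \eqref{Gamma}, $\varphi$ is a combination of monomials $x_1^\alpha x_2^\beta$ with
\begin{align}
\label{Exponents}
\alpha,\beta\in\NN,\qquad\alpha+\beta=2s,\qquad c+\alpha\in2k_1+2\NN,\qquad c+\beta\in2k_2+2\NN.
\end{align}
Conversely, each such $x_1^\alpha x_2^\beta\ell^c$ is the symbol of an element of $W_s$. To obtain one, choose walks of lengths $c+\alpha$ and $c+\beta$ from $k_1$ to $-k_1$ and from $k_2$ to $-k_2$. Perform their first $c$ steps with ladder operators $A_{12}$, and the remaining steps with factors $x_1$ and $x_2$. For $s=0$ the symbols are the multiples of $\ell^c$ with $c\in2k_1+2\NN$, so that $W_0=\CC[L]X=W_0'$.

For $s\geqslant1$, use will be made of the value of the coefficients at a complex point where $\rho$ vanishes. To any operator of the form \eqref{Form}, associate the polynomial
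\begin{align}
\lambda_u(\mu)=\sum_c\varphi_c(1,-\ii)\,(\ii\mu)^c,\qquad \ii^2=-1.
\end{align}
If $\varphi$ is homogeneous of degree $m$, Euler's identity gives $(J\varphi)(1,-\ii)=\ii m\,\varphi(1,-\ii)$. For $v$ of degree $m$, one thus has $\lambda_{Jv}=\ii(\mu+m)\lambda_v$, and more generally
\begin{align}
\label{Mult}
\lambda_{uv}(\mu)=\lambda_u(\mu+m)\,\lambda_v(\mu).
\end{align}
The polynomials attached to $x_1^2$, $\rho$, $L$ and $A_{12}(\kappa,\kappa')$ are $1$, $0$, $\mu^2$ and $\ii(\mu-\kappa-\kappa'-1)$, respectively. With $m_\pm=k_1\pm k_2$, formula \eqref{X} then yields
\begin{align}
\label{LambdaX}
\lambda_X(\mu)=\ii^{2k_1}\prod_{t=0}^{m_+-1}(\mu+m_+-1-2t)\prod_{t=0}^{m_--1}(\mu+m_--1-2t).
\end{align}
The spaces $W_s$ and $W_s'$ are stable under right and left multiplication by $L$, which multiply $\lambda_u$ by $\mu^2$ and by $(\mu+2s)^2$. Since $s\neq0$, their images $\lambda(W_s)$ and $\lambda(W_s')$ are stable under multiplication by $\mu$. They are therefore ideals of $\CC[\mu]$, and these two ideals will now be compared.

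The ideal $\lambda(W_s')$ contains the polynomials $\lambda_X(\mu+2t)$, $t=0,\ldots,s$, which come from $x_1^{2s-2t}Xx_1^{2t}$. The roots of \eqref{LambdaX} form two progressions of step 2, of lengths $m_+$ and $m_-$. They have opposite parities because $m_++m_-=2k_1$ is odd. The greatest common divisor of the $s+1$ shifted polynomials, which belongs to $\lambda(W_s')$, thus has the degree
\begin{align}
\delta_s=\max(0,m_+-s)+\max(0,m_--s)=\max(0,\;k_1+k_2-s,\;2k_1-2s).
\end{align}

Consider next a non-zero $u\in W_s$ with symbol $\varphi\,\ell^c$. There are two cases.
\begin{itemize}
\item If $\varphi(1,-\ii)\neq0$, then $\lambda_u$ has degree $c$. The conditions \eqref{Exponents} give $c\geqslant2k_1-2s$ and $c\geqslant k_1+k_2-s$, so that $c\geqslant\delta_s$.
\item If $\varphi(1,-\ii)=0$, then also $\varphi(1,\ii)=0$, since $\varphi$ has a definite parity in $x_2$. Hence $\varphi=\rho\,\psi$. The polynomial $\psi$ has the same parities as $\varphi$ and is divisible by the same powers of $x_1$ and of $x_2$. Its monomials thus satisfy \eqref{Exponents} with $s-1$ in place of $s$, and $\psi\,\ell^c$ is the symbol of some $v\in W_{s-1}$. The operator $u-\rho v$ has lower order than $u$ and the same polynomial $\lambda_u$.
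\end{itemize}
Upon repeating the second step as long as possible, one finds that either $\lambda_u$ is a non-zero polynomial of degree at least $\delta_s$, or $u\in\rho W_{s-1}$.

The ideal $\lambda(W_s)$ is therefore generated by the polynomial of degree $\delta_s$ found in $\lambda(W_s')$, and the two ideals coincide. Moreover, the kernel of $\lambda$ on $W_s$ is $\rho W_{s-1}$. Hence $W_s=W_s'+\rho W_{s-1}$. Since $\rho W_{s-1}'\subseteq W_s'$, the equality \eqref{TwoVar} follows by induction on $s$.

\subsection{Coupling of the pairs}
Let $\cS'$ be the algebra generated by the $L_{ij}$ and the $X_{ij}$, and fix $I\subseteq E$ with $|I|$ even. Divide the indices into \emph{blocks}: the pairs of some partition of $I$, and the singletons $\{i\}$ with $i\notin I$. To each block $B$ corresponds one copy of $\mathfrak{sl}_2$, the sum of the realizations \eqref{Realization} over $i\in B$. These copies commute and act on $\cA^I$ with integer spins $s_B$. The sum $\sum_Bs_B$ will be called the \emph{level} of an irreducible component. The filtration by the level is an instance of the contraction of Popov \cite{Popov}.

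Let $V_B(s)$ be the module of the binary forms of degree $2s$ in variables $\xi_B$, $\zeta_B$, with highest weight vector $\xi_B^{2s}$. Suppose that $u=\prod_Bu_B$, where $u_B\in\bigotimes_{i\in B}\cA_i$ is a highest weight vector of integer spin $s_B$. There is a unique linear map $\iota_u$ from $\bigotimes_BV_B(s_B)$ to $\bigotimes_i\cA_i$ that commutes with the $\mathfrak{sl}_2$ of every block and sends $\prod_B\xi_B^{2s_B}$ to $u$. For several such elements $u_1,\ldots,u_q$, one has
\begin{align}
\label{Cartan}
\iota_{u_1}(\phi_1)\cdots\iota_{u_q}(\phi_q)=\iota_{u_1\cdots u_q}(\phi_1\cdots\phi_q)+\text{components of lower level}.
\end{align}
Indeed, the difference between the two displayed terms is an equivariant linear function of $\phi_1\otimes\cdots\otimes\phi_q$. It annihilates the product of the highest weight vectors, and hence the only irreducible component of maximal level.

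The space $\cS_k^I$ is spanned by the elements $\iota_u(\phi)$ with $u\in\cA^I$ as above and $\phi$ invariant under the diagonal $\mathfrak{sl}_2$. It will be shown by induction on the level that they belong to $\cS'$. One may assume that $\phi$ is a product of brackets $\xi_B\zeta_{B'}-\xi_{B'}\zeta_B$. Such a product is described by a multigraph on the set of blocks, in which $B$ has the even degree $2s_B$. The edges of this multigraph can be partitioned into cycles, a double edge counting as a cycle. Accordingly $\phi=\phi_1\cdots\phi_q$, and the block $B$ lies on exactly $s_B$ of the $q$ cycles.

If $B=\{i\}$, then $u_B$ commutes with $x_i^2$ and is a multiple of $x_i^{2s_B}$. If $B$ is a pair, then \eqref{TwoVar} applies. By linearity, one may assume in both cases that
\begin{align*}
u_B=y_{B,0}\,z_{B,1}\,y_{B,1}\cdots z_{B,s_B}\,y_{B,s_B},
\end{align*}
where each $z_{B,m}$ is $x_i^2$ for some $i\in B$, and each $y_{B,m}$ is a possibly empty product of the operators $L$ and $X$ of the block. Let $Y_0$ be the product of the $y_{B,0}$. For $t=1,\ldots,q$, let $Z_t$ and $Y_t$ be the products of the $z_{B,m}$ and of the $y_{B,m}$ over the blocks $B$ that lie on the $t$-th cycle, where $m$ is such that this cycle is the $m$-th one through $B$. As operators from different blocks commute,
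\begin{align*}
u=Y_0Z_1Y_1\cdots Z_qY_q.
\end{align*}
The $Y_t$ have spin zero for all blocks. The $Z_t$ have spin one for the blocks on the $t$-th cycle and spin zero for the others. By \eqref{Cartan},
\begin{align}
\label{Product}
Y_0\,\iota_{Z_1}(\phi_1)\,Y_1\cdots\iota_{Z_q}(\phi_q)\,Y_q=\iota_u(\phi)+\text{components of lower level}.
\end{align}
Each $\iota_{Z_t}(\phi_t)$ is an invariant in $\cA^\emptyset$, and so lies in $\cR_k$ by \eqref{Even}. The left-hand side of \eqref{Product} thus belongs to $\cS'$, and also to $\cS_k^I$ since it has the parities of $u$. The components of lower level are then invariants in $\cA^I$. They are absent at level zero, and otherwise belong to $\cS'$ by the induction hypothesis. Hence $\iota_u(\phi)\in\cS'$, and (C) follows from \eqref{Parity}.

\section{Defining relations and the algebra $\mathfrak{so}(2n)$}
In this section, the full symmetry algebra is reconstructed from the quadratic relations between the ladder operators.

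\subsection{Relations between the ladder operators}
Greek indices will now stand for the $2n$ pairs $(i,\epsilon)$ with $\epsilon=\pm1$. Put $g_{\alpha\beta}=2$ if $\alpha=(i,\epsilon)$ and $\beta=(i,-\epsilon)$, and $g_{\alpha\beta}=0$ otherwise. Let $\cQ$ be the unital algebra with generators $M_{\alpha\beta}=-M_{\beta\alpha}$ and relations
\begin{subequations}
\label{Q}
\begin{gather}
\label{Q-a}
[M_{\alpha\beta},M_{\gamma\delta}]=g_{\beta\gamma}M_{\alpha\delta}-g_{\alpha\gamma}M_{\beta\delta}-g_{\beta\delta}M_{\alpha\gamma}+g_{\alpha\delta}M_{\beta\gamma},\\
\label{Q-b}
\{M_{\alpha\beta},M_{\gamma\delta}\}-\{M_{\alpha\gamma},M_{\beta\delta}\}+\{M_{\alpha\delta},M_{\beta\gamma}\}=0.
\end{gather}
\end{subequations}
These are the commutation relations of $\mathfrak{so}(2n)$ and the Pfaffian relations. The generator $M_{(i,\epsilon)(j,\eta)}$ has the weight $\epsilon\mathbf e_i+\eta\mathbf e_j$ with respect to the Cartan elements $\widehat k_i=\frac12M_{(i,+)(i,-)}$. Let $\cQ(k,k')$ be the image of the elements of weight $k'-k$ in the quotient of $\cQ$ by the left ideal $\sum_i\cQ\,(\widehat k_i-k_i)$. The multiplication of $\cQ$ induces products $\cQ(k',k'')\times\cQ(k,k')\to\cQ(k,k'')$.

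The algebra $\cQ$ acts on families $(\Psi_k)_{k\in\CC^n}$ of functions on the cone. For $\alpha=(i,\epsilon)$, let $\mathsf x_\alpha$ and $\mathsf b_\alpha$ send the component $k$ to the component $k+\epsilon\mathbf e_i$ by means of $x_i$ and $b^{(i)}_{\epsilon k_i}$, respectively. The identities \eqref{Weyl} give
\begin{align*}
[\mathsf x_\alpha,\mathsf x_\beta]=[\mathsf b_\alpha,\mathsf b_\beta]=0,\qquad[\mathsf b_\alpha,\mathsf x_\beta]=g_{\alpha\beta}.
\end{align*}
The operators $M_{\alpha\beta}=\mathsf x_\alpha\mathsf b_\beta-\mathsf x_\beta\mathsf b_\alpha$ therefore satisfy \eqref{Q-a}. They also satisfy \eqref{Q-b}, whose left-hand side is the total antisymmetrization of
\begin{align*}
\mathsf x_\alpha\mathsf b_\beta\mathsf x_\gamma\mathsf b_\delta=\mathsf x_\alpha\mathsf x_\gamma\mathsf b_\beta\mathsf b_\delta+g_{\beta\gamma}\mathsf x_\alpha\mathsf b_\delta,
\end{align*}
where each term on the right is symmetric in two indices. On the component $k$, the element $\widehat k_i$ acts as $k_i$ and the other generators act as the ladder operators \eqref{Shift}. One thus obtains linear maps
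\begin{align}
\label{Map}
\cQ(k,k')\longrightarrow\cI(k,k'),
\end{align}
which are compatible with the products.

\subsection{Completeness of the relations}
Filter $\cQ(k,k')$ by the length of the words in the $M_{\alpha\beta}$. Modulo shorter words, the letters commute and a word that contains some $\widehat k_i$ vanishes. Any other word is described, up to its overall sign, by a graph with a sign $\epsilon$ at each end of each edge. Taking $\alpha=(i,+)$ and $\beta=(i,-)$ in \eqref{Q-b} shows that
\begin{align*}
M_{(i,+)\gamma}M_{(i,-)\delta}\quad\text{may be replaced by}\quad M_{(i,-)\gamma}M_{(i,+)\delta}.
\end{align*}
The signs at a vertex can hence be permuted freely. The number of signs of each kind at $i$ is fixed by the degree of $i$ and by $k_i'-k_i$. Modulo shorter words and up to sign, a word therefore depends only on its graph.

For four distinct vertices, \eqref{Q-b} expresses a pair of crossing edges through the two other pairings. If the vertices are placed in order on a circle, this decreases the total length of the edges, so that the process terminates. Choose one word of weight $k'-k$ for each non-crossing graph that admits one. By induction on the length, these words span $\cQ(k,k')$. Their images under \eqref{Map} have the linearly independent symbols $\pm\ell_G$. The maps \eqref{Map} are thus injective.

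For $I\subseteq E$ with $|I|$ even, let $k^I$ be obtained from $k$ by changing the sign of $k_i$ for $i\in I$. The graphs that occur in $\cQ(k,k^I)$ are those with $d_i\in2k_i+2\NN$ for $i\in I$ and $d_i\in2\NN$ otherwise. By (A), the image of $\cQ(k,k^I)$ is exactly $\cS_k^I$.

Finally, let $\theta_I$ be the automorphism of $\cQ$ that exchanges $(i,+)$ and $(i,-)$ for $i\in I$. It maps $\cQ(k,k')$ to $\cQ(k^I,(k')^I)$. It does not change the associated differential operators, since these depend only on the products $\epsilon k_i$. One arrives at the isomorphism of algebras
\begin{align}
\label{Presentation}
\cS_k\cong\bigoplus_{I\subseteq E,\ |I|\ \text{even}}\cQ(k,k^I),\qquad u\cdot v=\theta_{I'}(u)\,v\quad\text{for }u\in\cQ(k,k^I),\ v\in\cQ(k,k^{I'}),
\end{align}
which is statement (D).

\section{Conclusion}
The full symmetry algebra of the generic superintegrable system on the sphere has been determined in all dimensions and for all values of the parameters, by a basis, by generators and by relations. The identification made in \cite{GVZ} extends to the symmetries of all orders precisely when at most one coupling constant is of the form $m(m+1)$. When two or more are of this form, the Racah algebra is the part of the full symmetry algebra that is even in every variable, and the operators \eqref{X} generate the rest with it.

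Some related questions have not been settled here. The presentation \eqref{Presentation} is written in terms of the ladder operators, and a list of defining relations in the generators $L_{ij}$, $X_{ij}$ themselves has not been obtained; nor is it claimed that all the $X_{ij}$ are needed. Operators that preserve the solutions of the Schr\"odinger equation at a single energy, without commuting with the Hamiltonian, have not been considered. Lastly, the reduction to one variable relies on the splitting \eqref{Polar} of $T_k$ into commuting terms, and another argument would be needed for the angular Calogero-Moser systems of the other reflection groups.

\end{document}
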